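\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\phi}{\varphi}
\newcommand{\serc}{\odot_s}
\newcommand{\parc}{\odot_p}
\newcommand{\TMO}{\textsc{TMO}}
\newcommand{\MMDP}{\textsc{MinMaxDP}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\tin}{in}
\DeclareMathOperator{\tout}{out}

\title{Short Proofs for Train Routing and the\\ Min-Max Disjoint Paths Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Trains that share a track must be separated by a minimum time, called the
headway. Bhaskar, Eickhoff, Kauther, Matuschke, Peis, and Vargas Koch (ESA 2025)
proved that, between one source and one sink, the smallest makespan is always
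attained by convoys on arc-disjoint paths. For the resulting problem of finding
$k$ disjoint paths of smallest maximum length, they gave a
$(1+\varepsilon)\min\{H_k,\phi+1\}$-approximation in series-parallel graphs,
where $H_k$ is the $k$-th harmonic number and $\phi$ measures how deeply series
and parallel compositions are nested.

We give short, self-contained proofs of both theorems. The convoys can be read
off from a single stable matching. The two approximation bounds follow from one
invariant of greedy composition and one dynamic program. This program needs no
rounding, so the factor $1+\varepsilon$ disappears and the running time is
strongly polynomial.
\end{abstract}

\section{Introduction}

Suppose that many identical trains have to cross a rail network, and that any two
trains using the same track must keep a prescribed temporal distance. A schedule
may let their routes split and merge repeatedly, and it may let trains wait and
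overtake each other at nodes. Bhaskar et al.~\cite{BEKMPV} showed that none of
this helps to bring forward the arrival of the last train: it suffices to send
the trains in single file along disjoint paths. This led them to the static
problem of choosing disjoint paths that are all short, for which they obtained a
logarithmic approximation in series-parallel graphs.

These are the two main theorems of~\cite{BEKMPV}, and we are not aware of any
other proof of either. In this paper we reprove both, the second in a stronger
form. No result of~\cite{BEKMPV} is used.

\subsection{Model}

We follow the notation of~\cite{BEKMPV}. Let $D=(V,A)$ be a digraph with $m$
arcs, travel times $\tau_a\in\mathbb{Z}_{\ge0}$, and two distinct nodes $s$ and
$t$. Write $[k]\coloneqq\{1,\dots,k\}$ and $\tau(P)\coloneqq\sum_{a\in P}\tau_a$.
There are $d$ trains, and the headway is $\Delta\in\mathbb{Z}_{\ge1}$. A
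\emph{feasible train routing} gives each train $i\in[d]$ an $s$-$t$-path $P_i$
and entry times $\lambda_i(a)\in\mathbb{Z}_{\ge0}$, $a\in P_i$, such that
\begin{itemize}
  \item $\lambda_i(a)+\tau_a\le\lambda_i(a')$ whenever $a'$ directly follows $a$
        on $P_i$, and
  \item $|\lambda_i(a)-\lambda_{i'}(a)|\ge\Delta$ whenever distinct trains $i,i'$
        both use $a$.
\end{itemize}
Its \emph{makespan} is the largest of the values $\lambda_i(a)+\tau_a$, and
\textsc{Train Makespan Optimization} (\TMO) is the problem of minimising it.
A train can wait instead of going round a cycle, so we take all paths to be
simple.

\subsection{The min-max disjoint paths problem}

A \emph{path profile} is a collection of pairwise arc-disjoint $s$-$t$-paths.
Given $k\ge1$, the \textsc{Min-Max Disjoint Paths} problem (\MMDP) asks for a
profile of $k$ paths whose longest path is as short as possible. We denote the
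optimal value by $\OPT$. For both problems we consider feasible instances only,
so in particular $k\le m$.

Li et al.~\cite{LiMS90} proved that \MMDP\ is \textsf{NP}-hard already for $k=2$.
For a chain of bundles of parallel arcs, Hsu~\cite{Hsu} gave a greedy
$2$-approximation. Bhaskar et al.~\cite{BEKMPV} extended the greedy approach to
all series-parallel graphs. They also used their convoy theorem to transfer
approximation guarantees from \MMDP\ to \TMO. We do not revisit that reduction.

\subsection{Contributions and overview}

Numbered references to~\cite{BEKMPV} are to its arXiv version.
\medskip

\noindent\textbf{Existence of optimal convoy routings.}
The original proof of the convoy theorem~\cite[Theorem~2]{BEKMPV} reroutes trains
repeatedly, and most of the work lies in showing that this process terminates.
In Section~\ref{sec:convoy} we keep the given routing fixed. A stable matching
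selects a time window on each arc, in such a way that the windows line up along
disjoint paths and every train passes through a window. A telescoping sum then
finishes the proof.

The use of stable matchings to splice paths is not new. Fleiner~\cite{Fleiner03}
connected them to Pym's linkage theorem, for which Diestel and
Thomassen~\cite{DT} gave short direct proofs. Our auxiliary graph is a variant of
the vertex splitting in Fleiner's construction of stable flows~\cite{Fleiner14};
see also~\cite{CM}. What we add is the choice of entry times as preferences,
together with the counting argument.
\medskip

\noindent\textbf{Approximating \MMDP\ in series-parallel networks.}
The original proof of the approximation theorem~\cite[Theorem~8]{BEKMPV} uses
three invariants that refer to an unknown optimal solution. It treats the bounds
$H_k$ and $\phi+1$ by separate analyses and separate dynamic programs. These
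programs enumerate the total length of a profile, so the travel times must be
rounded.

In Section~\ref{sec:sepa} we first choose the arcs and only then join them into
paths. All we ask of the arcs is that the \emph{average} path length is at most
$\OPT$ in every subgraph of the decomposition. A table with $O(mk)$ numerical
entries finds such arcs. For the joining step we use a single invariant, which
bounds the difference of two path lengths in terms of the difference of their
ranks.

The greedy composition rule and the parameter $\phi$ are taken
from~\cite{BEKMPV}, as is the averaging step in Lemma~\ref{lem:rules}(c). Bounds
on the difference between the \emph{longest} path and the others occur in the
proofs of~\cite[Lemmas~10 and~11]{BEKMPV}. Our observation is that such bounds,
when imposed on \emph{all} pairs, pass through both compositions directly. The
reason is a discrete form of the classical fact that monotone rearrangement does
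not increase the modulus of continuity; see~\cite{GR} for much stronger
inequalities of this kind. We prove the form we need in Lemma~\ref{lem:sort}.

\section{Existence of optimal convoy routings}
\label{sec:convoy}

A \emph{convoy routing} is given by arc-disjoint $s$-$t$-paths $Q_1,\dots,Q_k$
and positive integers $\sigma_1,\dots,\sigma_k$ with sum $d$. On $Q_j$, trains
leave $s$ at times $0,\Delta,\dots,(\sigma_j-1)\Delta$ and never wait. This is
feasible and has makespan $\max_j\{\tau(Q_j)+(\sigma_j-1)\Delta\}$.

\begin{theorem}[Convoy theorem~\cite{BEKMPV}]
\label{thm:convoy}
In every instance of \TMO, some convoy routing is optimal.
\end{theorem}

We use the theorem of Gale and Shapley in the following form. Its standard
one-paragraph proof is recalled in Appendix~\ref{app:GS}.

\begin{lemma}[Gale and Shapley~\cite{GS}]
\label{lem:GS}
Suppose that each vertex of a finite bipartite multigraph strictly ranks its
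incident edges. Then there is a matching $M$ that is \emph{stable}: every edge
$e\notin M$ has an endpoint that is matched and prefers its matching edge to $e$.
\end{lemma}

\subsection{The stable matching}

Fix an optimal train routing and let $T$ be its makespan. We build a bipartite
multigraph with vertices $a^+$ ($a\in A$) and $s_i$ ($i\in[d]$) on one side, and
$a^-$ ($a\in A$) and $t_i$ ($i\in[d]$) on the other. It has two kinds of edges.
\begin{itemize}
  \item A train $i$ with path $(a_1,\dots,a_r)$ contributes the \emph{train
        edges}
        \[
          s_ia_1^-,\quad a_1^+a_2^-,\quad\dots,\quad a_{r-1}^+a_r^-,\quad a_r^+t_i .
        \]
        At an endpoint $a^-$ or $a^+$, such an edge has the \emph{stamp}
        $\lambda_i(a)$.
  \item An arc $a$ contributes parallel \emph{idle edges} $a^+a^-$, each with the
        same stamp at both ends. There is one with stamp $-\frac12$, and one with
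        stamp $\lambda_i(a)+\frac12$ for each train $i$ using $a$.
\end{itemize}
Each $a^-$ prefers earlier stamps and each $a^+$ prefers later stamps. There are
no ties, because $\Delta\ge1$. The vertices $s_i$ and $t_i$ have only one edge
each.

Let $M$ be a stable matching. Let $\tin(a)$ be the stamp of the matching edge at
$a^-$, or $+\infty$ if there is none. Let $\tout(a)$ be the stamp of the matching
edge at $a^+$, or $-\infty$ if there is none. Call $a$ \emph{active} if none of
its idle edges is in $M$. We say that $a$ \emph{catches} train $i$ if $a\in P_i$
and $\tin(a)\le\lambda_i(a)\le\tout(a)$.

\subsection{Analysis}

\begin{lemma}
\label{lem:windows}
Every arc $a$ satisfies $\tin(a)\le\tout(a)$. Every train is caught by an active
arc.
\end{lemma}

\begin{proof}
If $a$ is not active, then $\tin(a)=\tout(a)\notin\mathbb{Z}$, so $a$ catches no
train. If $a$ is active and $\tout(a)<\tin(a)$, then the stamp
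$\max\{-\frac12,\tout(a)+\frac12\}$ lies strictly between these two values, and
the idle edge with this stamp violates stability.

Now consider a train $i$. By stability at its edge to $t_i$, the last arc $a$ of
$P_i$ satisfies $\lambda_i(a)\le\tout(a)$. Let $a$ instead be the first arc of
$P_i$ with this property, and let $e$ be the edge of train $i$ at $a^-$. If
$e\in M$, then $\tin(a)=\lambda_i(a)$. If $e\notin M$, then its other endpoint is
either the unmatched vertex $s_i$ or a vertex $b^+$ with $\tout(b)<\lambda_i(b)$,
so stability forces $\tin(a)<\lambda_i(a)$. In both cases $a$ catches $i$, and
hence $a$ is active.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convoy}]
If $a$ is active, then by Lemma~\ref{lem:windows} both $a^-$ and $a^+$ are
matched, necessarily by train edges. These edges give $a$ one predecessor (an
active arc or some $s_i$) and one successor (an active arc or some $t_i$). They
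thus partition the active arcs into $s$-$t$-walks and closed walks. If an edge of
train $i$ makes $a'$ the successor of $a$, then
\begin{equation}
\label{eq:step}
  \tout(a)+\tau_a=\lambda_i(a)+\tau_a\le\lambda_i(a')=\tin(a'),
\end{equation}
and both $a$ and $a'$ catch $i$.

Closed walks do not occur. Going round one, the inequalities
$\tin(a)\le\tout(a)\le\tin(a')$ would all be tight. The matching edges at $a^-$
and $a^+$ would then always belong to the same train, whose path would contain
the whole closed walk.

Let $Q=(a_1,\dots,a_r)$ be one of the $s$-$t$-walks. Suppose that $a_j$ catches
$n_j$ trains and that the arcs of $Q$ together catch $n$ distinct trains.
Consecutive arcs catch a common train, so $n-1\le\sum_j(n_j-1)$. The headway
gives $(n_j-1)\Delta\le\tout(a_j)-\tin(a_j)$. Hence, by~\eqref{eq:step},
\[
  \tau(Q)+(n-1)\Delta
  \le\sum_{j=1}^r\bigl(\tout(a_j)+\tau_{a_j}-\tin(a_j)\bigr)
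  \le\tout(a_r)+\tau_{a_r}-\tin(a_1)\le T .
\]
By Lemma~\ref{lem:windows}, we can assign each train to a walk on which it is
caught. Discard the walks that receive no train and shorten the others to paths.
This is a convoy routing of makespan at most~$T$.
\end{proof}

\section{Approximation algorithm for \MMDP\ in series-parallel graphs}
\label{sec:sepa}

We begin with the definitions needed to state the guarantee.
\medskip

\noindent\textbf{Series-parallel graphs.}
A single arc is series-parallel, with its tail as source and its head as sink.
From two disjoint series-parallel graphs one obtains another in two ways. The
\emph{series composition} $D_1\serc D_2$ identifies the sink of $D_1$ with the
source of $D_2$. The \emph{parallel composition} $D_1\parc D_2$ identifies the
two sources and also the two sinks. We fix a binary \emph{decomposition tree}
that records how $D$ is built; one can be found in linear time~\cite{VTL}. We
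write $D'\sqsubseteq D$ if $D'$ is the subgraph at one of its $2m-1$ vertices.

A path profile in $D'$ consists of arc-disjoint paths from the source of $D'$ to
its sink. A profile of $j$ paths in $D_1\serc D_2$ restricts to profiles of $j$
paths in both parts. A profile of $j$ paths in $D_1\parc D_2$ splits into
profiles of $i$ and $j-i$ paths, for some $i$. Conversely, any two such profiles
can be combined. In particular, a profile in $D$ restricts to a (possibly empty)
profile in each $D'\sqsubseteq D$.
\medskip

\noindent\textbf{The parameter $\boldsymbol{\phi(D)}$.}
On each root-leaf path of the tree, count the maximal runs of consecutive series
vertices. The largest count is $\phi(D)$, and $\phi(D')$ is defined likewise from
the subtree of $D'$. For a child $D''$ of $D'$ we have $\phi(D'')\le\phi(D')$.
This inequality is strict if $D'$ is a series composition and $D''$ is a parallel
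composition.
\medskip

\noindent\textbf{Main result and overview.}
Let $H_n\coloneqq\sum_{j=1}^n\frac1j$, with $H_0=0$.

\begin{theorem}
\label{thm:main}
In series-parallel graphs, a $\min\{H_k,\phi(D)+1\}$-approximate solution to
\MMDP\ can be computed in strongly polynomial time, with $O(m^2k^3)$ operations.
\end{theorem}

This implies~\cite[Theorem~8]{BEKMPV}, where the ratio has an additional factor
$1+\varepsilon$ and the running time is polynomial in $m$, $k$, and
$1/\varepsilon$.

For $L\ge0$, call a profile in $D$ \emph{$L$-light} if, for each
$D'\sqsubseteq D$, its restriction to $D'$ has total length at most $jL$, where
$j$ is the number of paths in that restriction. The same definition applies to
profiles in a subgraph of the decomposition. An optimal profile is $\OPT$-light.
In Section~\ref{sec:greedy} we rearrange an $L$-light profile into paths of
length at most $\min\{H_k,\phi(D)+1\}\cdot L$. In Section~\ref{sec:dp} we find an
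$L$-light profile with $L\le\OPT$.

\subsection{Greedy composition procedure}
\label{sec:greedy}

\noindent\textbf{Greedy composition.}
Take an $L$-light profile, keep only its set of arcs, and rebuild the paths from
the leaves of the tree upwards. At a parallel composition, take the union of the
two profiles. At a series composition, join the $i$-th shortest path of the first
part to the $i$-th longest path of the second, for every $i$. In each
$D'\sqsubseteq D$, the number of paths and their total length are the same as
before.
\medskip

\noindent\textbf{Smoothness.}
For integers $h,n\ge0$ let
\[
  \omega_h(n)\coloneqq L\cdot\min\{H_n,h\},
\]
which is nondecreasing in both $h$ and $n$. A finite multiset $X$ of nonnegative
numbers is \emph{$h$-smooth} if its elements can be listed in some order
$z_1,\dots,z_r$ such that
\begin{equation}
\label{eq:smooth}
  |z_i-z_j|\le\omega_h(|i-j|)\qquad\text{for all }i,j\in[r].
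\end{equation}
An $h$-smooth multiset is also $h'$-smooth for every $h'\ge h$. To establish
smoothness we may pick any convenient order. To use it we may pick the sorted
order, by the next lemma.

\begin{lemma}
\label{lem:sort}
If $X$ is $h$-smooth, then its sorted order $x_1\le\dots\le x_r$
satisfies~\eqref{eq:smooth}.
\end{lemma}

\begin{proof}
Fix $i<j$. Mark $x_1,\dots,x_i$ as low and $x_j,\dots,x_r$ as high. In a listing
that satisfies~\eqref{eq:smooth}, choose a low element $z_p$ and a high element
$z_q$ with $|p-q|$ minimal. All elements listed between them are unmarked. Only
$j-i-1$ elements are unmarked, so $|p-q|\le j-i$. Thus
$x_j-x_i\le z_q-z_p\le\omega_h(j-i)$.
\end{proof}

We write $X^0$ for $X$ with one extra element $0$. Unions are taken with
multiplicity. By Lemma~\ref{lem:sort}, if $X^0$ is $h$-smooth, then so is $X$.

\begin{lemma}
\label{lem:rules}
Let $X=\{x_1\le\dots\le x_r\}$ and $Y=\{y_1\le\dots\le y_q\}$ be multisets of
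nonnegative numbers.
\begin{enumerate}[label=\textup{(\alph*)}]
  \item If $r=q$ and $X,Y$ are $h$-smooth, then so is
        $\{x_i+y_{r+1-i}: i\in[r]\}$.
  \item If $X^0$ and $Y^0$ are $h$-smooth, then so is $(X\cup Y)^0$.
  \item If $X$ is $h$-smooth and $\sum_i x_i\le rL$, then $X^0$ is
        $(h+1)$-smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
In each part we apply Lemma~\ref{lem:sort} to the hypothesis.

(a) Put $z_i\coloneqq x_i+y_{r+1-i}$. For $i<j$, the value
$z_j-z_i=(x_j-x_i)-(y_{r+1-i}-y_{r+1-j})$ is a difference of two numbers in
$[0,\omega_h(j-i)]$.

(b) Use the order $x_r,\dots,x_1,0,y_1,\dots,y_q$. Only pairs on opposite sides
of the extra $0$ need checking, and
$|x_i-y_j|\le\max\{x_i,y_j\}\le\max\{\omega_h(i),\omega_h(j)\}\le\omega_h(i+j)$.

(c) Use the order $0,x_1,\dots,x_r$. It suffices to show
$x_j\le\omega_{h+1}(j)$ for $j\in[r]$. The $j$ smallest elements of $X$ have
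average at most $L$. Also,
$\sum_{n=0}^{j-1}H_n=\sum_{\ell=1}^{j}\frac{j-\ell}{\ell}=j(H_j-1)$. Therefore
\begin{align*}
  x_j=\frac1j\sum_{i=1}^jx_i+\frac1j\sum_{i=1}^j(x_j-x_i)
     &\le L+\frac1j\sum_{n=0}^{j-1}\omega_h(n)\\
     &\le L+L\cdot\min\{H_j-1,h\}=\omega_{h+1}(j).\qedhere
\end{align*}
\end{proof}

\begin{lemma}
\label{lem:greedy}
Greedy composition turns an $L$-light profile of $k$ paths in $D$ into a profile
of $k$ paths, each of length at most $\min\{H_k,\phi(D)+1\}\cdot L$.
\end{lemma}

\begin{proof}
Let $X(D')$ be the multiset of lengths of the paths built in $D'\sqsubseteq D$.
We show by induction that
\begin{center}
$X(D')^0$ is $(\phi(D')+1)$-smooth, and\\
$X(D')$ is $\phi(D')$-smooth unless $D'$ is a parallel composition.
\end{center}
For a parallel composition, this follows from Lemma~\ref{lem:rules}(b).
In the other cases it suffices to prove the second statement, since the first
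then follows from lightness and Lemma~\ref{lem:rules}(c).

If $D'$ is an arc, then $X(D')$ has at most one element and there is nothing to
prove. If $D'$ is a series composition, then $X(D'')$ is $\phi(D')$-smooth for
each child $D''$. Indeed, for a parallel child this follows from the first
statement and $\phi(D'')+1\le\phi(D')$, and for any other child it follows from
the second statement. Now Lemma~\ref{lem:rules}(a) completes the induction.

Finally, in the sorted order of $X(D)^0$, the largest element comes $k$ positions
after the initial $0$. By Lemma~\ref{lem:sort}, it is at most
$\omega_{\phi(D)+1}(k)$.
\end{proof}

\subsection{Dynamic program}
\label{sec:dp}

\begin{lemma}
\label{lem:dp}
A number $L\le\OPT$ and an $L$-light profile of $k$ paths in $D$ can be found
with $O(m^2k^3)$ operations.
\end{lemma}

\begin{proof}
First fix $L\ge0$. For $D'\sqsubseteq D$ and $0\le j\le k$, let $c(D',j)$ be the
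least total length of an $L$-light profile of $j$ paths in $D'$, or $\infty$ if
there is none. A profile of $j$ paths in a composition is $L$-light exactly if
its two restrictions are $L$-light and its total length is at most $jL$. So
define
\begin{align*}
  \hat c(D_1\serc D_2,j)&\coloneqq c(D_1,j)+c(D_2,j),\\
  \hat c(D_1\parc D_2,j)&\coloneqq\min_{0\le i\le j}\{c(D_1,i)+c(D_2,j-i)\},
\end{align*}
and for a single arc $a$ let $\hat c(a,j)$ be $0$, $\tau_a$, or $\infty$ according
as $j=0$, $j=1$, or $j\ge2$. Call the cell $(D',j)$ \emph{accepted} if
$\hat c(D',j)\le jL$ and \emph{rejected} otherwise. Then $c=\hat c$ in accepted
cells and $c=\infty$ in rejected cells. Cells with $j=0$ are always accepted.
Filling the table takes $O(mk^2)$ operations. If $(D,k)$ is accepted,
backtracking yields an $L$-light profile of $k$ paths.

To find $L$, start with $L=0$. As long as $(D,k)$ is rejected, replace $L$ by
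\[
  L'\coloneqq\min\{\hat c(D',j)/j : (D',j)\text{ is rejected}\}>L
\]
and refill the table. This preserves $L\le\OPT$: every threshold in $[L,L')$
produces the same table as $L$, whereas the threshold $\OPT$ accepts $(D,k)$.
Raising the threshold never increases a value $\hat c$. Hence accepted cells stay
accepted, and a cell attaining $L'$ becomes accepted. There are $O(mk)$ cells, so
there are $O(mk)$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:greedy} to the profile from Lemma~\ref{lem:dp}. Greedy
composition only sorts and concatenates $O(k)$ paths at each vertex of the tree,
which is within the stated bound. Every finite length or threshold computed is a
sum of at most $m$ travel times, possibly divided by an integer in $[k]$. Thus
all numbers have polynomial size.
\end{proof}

\section{Conclusion}

We derived the convoy theorem from one stable matching, and both approximation
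bounds for \MMDP\ from one smoothness invariant. The second proof suggests two
variants of questions raised in~\cite{BEKMPV}.
\begin{itemize}
  \item The only property of an optimal profile that we use is that it is
        $\OPT$-light. Does a stronger, efficiently testable condition lead to an
        $o(\log k)$-approximation in series-parallel graphs?
  \item Is there a notion of lightness for general acyclic digraphs that can be
        tested efficiently and still yields a logarithmic guarantee?
\end{itemize}

\appendix

\section{Existence of stable matchings -- Proof of Lemma~\ref{lem:GS}}
\label{app:GS}

This is the deferred acceptance argument of~\cite{GS}.

\begin{proof}[Proof of Lemma~\ref{lem:GS}]
Let $U$ and $W$ be the two sides. Every vertex of $U$ that still has an edge
selects its favourite remaining edge. If two selected edges meet at some
$w\in W$, delete the one that $w$ likes less, and repeat. The process stops
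because there are finitely many edges, and the selected edges then form a
matching $M$. If $e\notin M$ was never deleted, its endpoint in $U$ prefers its
matching edge to $e$. If $e$ was deleted at $w\in W$, then $w$ had a better
selected edge at that moment. An edge stays selected until it is deleted, and no
step deletes the currently best selected edge at $w$. So $w$ is matched in $M$ by
an edge that it prefers to $e$.
\end{proof}

\end{document}
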